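\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}

\begin{document}

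\title[A Sharp Inverse Spectral Estimate]{A Sharp Inverse Spectral Estimate for the Quasi-Periodic Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a continuous quasi-periodic potential whose Lyapunov exponent vanishes almost everywhere on the spectrum, and let $\gamma_m$ be the lengths of its labeled gaps. Suppose that the frequency vector is Diophantine with exponent $b_0$ and that $\sum \gamma_m e^{\kappa|m|} \le \ve$ with $\ve$ small. We prove that the Fourier coefficients of $V$ decay at the exponential rate $\kappa - O(\ve^{1/(2b_0)})$, and that this order of loss is optimal. The rate previously known, due to Damanik and Goldstein, is $\kappa/2$. The result follows from one inequality, valid for all rationally independent frequencies, all submultiplicative weights and the whole isospectral torus. We also treat gaps that are not small, and we construct potentials with prescribed gap lengths.
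\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of the Main Results}\label{sec.1}

The smoothness of a periodic potential can be read off from the lengths of its spectral gaps; see \cite{MO, KM, DM, Po}. For a quasi-periodic potential the gap labels are dense, and the corresponding theory, which begins with the work \cite{DG} of Damanik and Goldstein, is much less complete. We address three problems.

\smallskip
\textsc{Problem 1}\quad\textit{If the gap lengths decay at the exponential rate $\kappa$, how fast do the Fourier coefficients of the potential decay?}

\smallskip
\textsc{Problem 2}\quad\textit{Does decay of the gaps force regularity when the potential is not known beforehand to be small and analytic?}

\smallskip
\textsc{Problem 3}\quad\textit{Which sequences occur as gap lengths for a given frequency vector?}

\smallskip
The following is known. In all of these results the frequency vector is Diophantine and $\ve$ is small.

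$(1)$ If a small analytic potential has gaps of length at most $\ve e^{-\kappa|m|}$, then its Fourier coefficients are at most $\ve^{1/2}e^{-\kappa|m|/2}$; this is \cite[Theorem~B(2)]{DG}. Damanik, Goldstein and Luki\'c \cite{DGL} obtained bounds of this type on the whole isospectral torus. They ask in \cite[Remark~1.2(d)]{DGL} whether the margin between the rates can be narrowed.

$(2)$ Binder, Damanik, Goldstein and Luki\'c \cite{BDGL} showed that every Marchenko--Ostrovskii comb with slit heights at most $\ve e^{-\kappa|m|}$ comes from potentials with Fourier coefficients at most $\ve^{1/4}e^{-\kappa|m|/3}$.

\medskip
To formulate our answers, consider the equation
\begin{equation}\label{eq:schr}
-\psi''(x) + V(x)\psi(x) = E\psi(x), \qquad V(x) = U(x\omega), \quad x \in \IR.
\end{equation}
Here $\omega \in \IR^\nu$, $\nu \ge 2$, has rationally independent components, and $U \sim \sum c(n)e^{2\pi i n\theta}$ is a real continuous function on $\IT^\nu = \IR^\nu/\IZ^\nu$. We write $n\omega = \sum n_i\omega_i$ and $|n| = \sum|n_i|$. Let $\cS$ be the spectrum, $N$ the integrated density of states, and $L$ the Lyapunov exponent. By \cite{JM}, on each bounded gap one has $N = m\omega > 0$ for some $m \in \IZ^\nu$. We denote the length of this gap by $\gamma_m$, and put $\gamma_m = 0$ if there is no gap with label $m$. Our standing hypothesis is
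\begin{equation}\label{eq:Z}
L(E) = 0 \quad \text{for Lebesgue almost every } E \in \cS.
\end{equation}
It holds for small analytic potentials with Diophantine frequency \cite{El}, which is the setting of \cite{DG}.

For real $Q \in L^\infty(\IR)$, let $\fm_\pm = \pm\psi_\pm'(0)/\psi_\pm(0)$ be the Weyl functions of $H_Q = -\partial_x^2 + Q$. One calls $Q$ \emph{reflectionless} on a set $A$ if $\fm_+(E+i0) = -\overline{\fm_-(E+i0)}$ for almost every $E \in A$. The isospectral torus $\cR(\cS)$ consists of all $Q$ that have spectrum $\cS$ and are reflectionless on it. By Kotani theory, \eqref{eq:Z} is equivalent to $V \in \cR(\cS)$; see \cite{Ko, Re}.

A \emph{weight} is an even function $w : \IZ^\nu \to [1,\infty)$ with $w(0) = 1$ and $w(m+n) \le w(m)w(n)$. For a function $F$ on $\IT^\nu$, set $\|F\|_w = \sum|\hat F(n)|w(n)$. Finally, set
\begin{equation}\label{eq:eta}
\rho(m) = \min_{0 < |n| \le 2|m|}|n\omega|, \qquad \eta(w) = \sum_{m\omega > 0}\frac{\gamma_m\, w(m)}{\rho(m)^2}.
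\end{equation}

\begin{thma}
Assume \eqref{eq:Z}, and let $w$ be a weight with $\eta(w) \le 1/50$. Then every $Q \in \cR(\cS)$ has the form
\[
Q(x) = \mathrm{const} - 2\frac{d^2}{dx^2}F(x\omega), \qquad \|F\|_w \le 20\,\eta(w).
\]
In particular,
\begin{equation}\label{eq:main}
\sum_{n \ne 0}\frac{|c(n)|\,w(n)}{(n\omega)^2} \le 160\pi^2\sum_{m\omega > 0}\frac{\gamma_m\,w(m)}{\rho(m)^2}.
\end{equation}
\end{thma}

No arithmetic condition enters Theorem~A. Under the Diophantine condition
\begin{equation}\label{eq:dio}
|n\omega| \ge a_0|n|^{-b_0}, \qquad n \in \IZ^\nu \setminus \{0\},
\end{equation}
it leads to the following answer to Problem~1.

\begin{thmb}
Assume \eqref{eq:Z} and \eqref{eq:dio}. There are $\ve_0, C > 0$, depending only on $a_0, b_0, \nu$, such that $(1)$ and $(2)$ hold whenever $0 < \delta < \kappa$.

$(1)$ If $\sum\gamma_m e^{\kappa|m|} \le \ve \le \ve_0\delta^{2b_0}$, then
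\[
|c(n)| \le C\ve\,\delta^{-2b_0}(n\omega)^2e^{-(\kappa-\delta)|n|}, \qquad n \ne 0.
\]
Every $Q \in \cR(\cS)$ is quasi-periodic with frequency vector $\omega$ and obeys the same bound.

$(2)$ If $\gamma_m \le \ve e^{-\kappa|m|}$ for all $m$ and $\ve \le \ve_0\delta^{2b_0+\nu}$, then the same conclusions hold with $\delta^{-2b_0-\nu}$ in place of $\delta^{-2b_0}$.

$(3)$ Conversely, let $A, b > 0$, and suppose that $|m\omega| \le A|m|^{-b}$ for infinitely many $m$. Then for each $\kappa > 0$ there are potentials of the form \eqref{eq:schr} obeying \eqref{eq:Z}, with $\ve = \sum\gamma_m e^{\kappa|m|}$ positive and arbitrarily small, such that
\[
\liminf_{|n| \to \infty}\frac{-\log|c(n)|}{|n|} \le \kappa - \Big(\frac{\ve}{1400A^2}\Big)^{1/(2b)}.
\]
\end{thmb}

The next theorem concerns Problem~2. Under its second alternative, neither the potential nor the gaps need be small.

\begin{thmc}
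Assume \eqref{eq:Z} and \eqref{eq:dio}, and let $\gamma_m$ decay faster than every power of $|m|$. Assume either that $\eta(1) \le 1/50$, or that $|N(E) - N(E')| \le C|E-E'|^\beta$ for $|E - E'| \le 1$, with some $C, \beta > 0$. Then every $Q \in \cR(\cS)$ has the form
\begin{equation}\label{eq:theta}
Q(x) = \mathrm{const} - 2\frac{d^2}{dx^2}\log\Theta(x\omega)
\end{equation}
with a positive $\Theta \in C^\infty(\IT^\nu)$. In particular, $U \in C^\infty(\IT^\nu)$. Moreover, for $\kappa > 0$:

$(1)$ If $\gamma_m = O(e^{-\kappa|m|^\alpha})$ with $0 < \alpha < 1$, then $c(n) = O(|n|^{2b_0+\nu+3}e^{-\kappa|n|^\alpha})$.

$(2)$ One has $\gamma_m = O(e^{-\kappa'|m|})$ for every $\kappa' < \kappa$ if and only if all the functions $\Theta$ extend holomorphically to $\{\max_i|\Imm\theta_i| < \kappa/2\pi\}$. In this case $U$ is real-analytic and extends meromorphically to that domain.
\end{thmc}

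For Problem~3, we show that small gap lengths obey no constraint at all.

\begin{thmd}
Let $\omega$ have rationally independent components, and let $w$ be a weight with $(n\omega)^2/w(n) \to 0$ as $|n| \to \infty$. Let $\gamma_m \ge 0$, $m\omega > 0$, be any numbers for which the sum $\eta(w)$ in \eqref{eq:eta} is at most $1/50$. Then there is $U \in C(\IT^\nu)$ such that \eqref{eq:Z} holds and the gap with label $m$ has length $\gamma_m$ for every $m$.
\end{thmd}

\begin{remark}
$(1)$ Part $(2)$ of Theorem~B has the gap hypothesis of \cite[Theorem~B(2)]{DG}. It replaces $\kappa/2$ by $\kappa - \delta$ and $\ve^{1/2}$ by a multiple of $\ve$. It also replaces the a priori smallness and analyticity of $V$ by \eqref{eq:Z}.

$(2)$ By Dirichlet's theorem, part $(3)$ applies to every $\omega$ with $b = \nu - 1$, so some loss in the rate is always necessary. If $b = b_0$ is allowed, as for badly approximable $\omega$, then parts $(1)$ and $(3)$ show that the optimal loss has the exact order $\ve^{1/(2b_0)}$.

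$(3)$ We do not claim that the power $2b_0 + \nu$ in part $(2)$ is optimal, and we do not know whether \eqref{eq:Z} can be dropped. Nor do we improve the direct estimate \cite[Theorem~B(1)]{DG}. For progress on that estimate, formulated for discrete operators, see \cite{LYZZ, CGH}.
\end{remark}

Sodin and Yuditskii \cite{SY} proved that reflectionless potentials with homogeneous spectrum and finite total gap length are almost periodic. Their theory identifies the frequencies, but it gives no bound on the Fourier coefficients. We borrow from it the approximation by closing all but finitely many gaps. Submultiplicative weights come from the periodic theory \cite{DM, Po}, where theta functions of infinite genus were studied by McKean and Trubowitz \cite{MT}.

Unlike \cite{DG, DGL, BDGL}, we use no multi-scale analysis. We start from the Its--Matveev formula, which expresses a finite-gap potential through the series
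\[
\vartheta(\phi) = \sum_{k \in \IZ^p}e^{-\cE(k)}e^{2\pi ik\phi},
\]
where the quadratic form $\cE$ is given by the period matrix. The difficulty is to bound $\cE$ from below, uniformly in the number $p$ of gaps, although the gaps become dense. Douglas' formula writes $\cE(k)$ as a double integral of $(u(x)-u(y))^2/(x-y)^2$, where $u$ is \emph{integer valued on the spectrum}. Since $f^2 \ge |f|$ for an integer $f$, we obtain a lower bound that is linear in the $|k_j|$. The theta series is then dominated by a product of geometric series. This use of integrality is suggested by the Coulomb gas \cite{FS}, with $k_j$ playing the role of a charge on the $j$-th gap.

Sections~\ref{sec.2} and \ref{sec.3} deal with an abstract system of gaps. In Section~\ref{sec.4} we check that the spectrum of \eqref{eq:schr} is such a system and pass to the limit in the theta series. Theorems~A--D are deduced in Section~\ref{sec.5}.

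\section{A Quadratic Form Associated with a System of Gaps}\label{sec.2}

Let $G_0 = (-\infty,0)$, and let $G_j = (e_j^-,e_j^+)$, $j \ge 1$, be finitely or infinitely many nonempty bounded intervals. Assume that the closures of $G_0, G_1, \dots$ are pairwise disjoint. The enumeration need not follow the order on the line. Set
\[
\Gamma = \bigcup_{j \ge 1}G_j, \quad S = [0,\infty)\setminus\Gamma, \quad g_j = |G_j|, \quad d_j = \dist\Big(G_j,\bigcup_{0 \le i < j}G_i\Big), \quad \sigma = \sum_{j \ge 1}\frac{g_j}{d_j}.
\]
We always assume that $\sum g_j < \infty$. The condition $\sigma < \infty$, which appears below, is of the type used by Craig \cite{Cr}.

\begin{defi}\label{def:system}
$(1)$ Let $\cH(S)$ be the class of Herglotz functions $M$ that are analytic and positive on $G_0$, obey $\Ree M(t+i0) = 0$ for almost every $t \in S$, and obey $2\sqrt{-z}\,M(z) \to 1$ as $z \to -\infty$.

$(2)$ Let $\rho_1 \ge \rho_2 \ge \dots > 0$. The system of gaps is \emph{$(\rho_j)$-labeled} if there is a continuous nondecreasing function $N$, constant on each $G_j$, such that
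\[
M(z) := \int\frac{dN(t)}{t-z} \in \cH(S), \qquad |N(G_j) - N(G_i)| \ge \rho_j \quad \text{for } 0 \le i < j.
\]

$(3)$ Let $\lambda$ be the measure $(y-x)^{-2}dx\,dy$ on $\{(x,y) \in S^2 : x < y\}$. Let $X_j$ be the set of such pairs with $G_j \subset (x,y)$. Let $\cK$ be the set of finitely supported integer sequences $k = (k_j)_{j \ge 1}$. For $k \in \cK$, set
\[
f_k = \sum_jk_j\mathbf{1}_{X_j}, \qquad \cD(k) = \int f_k^2\,d\lambda.
\]
\end{defi}

Note that $\lambda(X_j) \le \log(e_j^+/g_j) < \infty$. For $M \in \cH(S)$, the exponential representation of Herglotz functions reads
\begin{equation}\label{eq:exp}
M(z) = \frac{1}{2\sqrt{-z}}\exp\int_\Gamma\frac{\zeta(t) - 1/2}{t-z}\,dt, \qquad \zeta(t) = \frac1\pi\arg M(t+i0) \in [0,1].
\end{equation}
Throughout Sections~\ref{sec.2} and \ref{sec.3} the system is $(\rho_j)$-labeled, and $N, M$ are as in part $(2)$ of the definition.

\begin{lemma}\label{lem:density}
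If $\sigma < \infty$, then $\liminf_{h \downarrow 0}h^{-1}|S \cap (\xi-h,\xi+h)| \ge 1$ for every $\xi \in S$.
\end{lemma}

\begin{proof}
Among the $G_i$, $i \ge 0$, that meet $(\xi-h,\xi+h)$, the one with least index covers at most half of this interval, since it omits $\xi$. All the others have $d_i \le 2h$. Their total length is at most $2h\sum_{d_i \le 2h}g_i/d_i = o(h)$.
\end{proof}

For $\xi \in S$ and $h > 0$, set
\[
W(\xi,h) = \lambda\{(x,y) : x < \xi < y,\ y - x > h\} \ge 0.
\]
A long gap near $\xi$ may increase $|M(\xi+ih)|$, but it decreases $W(\xi,h)$. The next lemma shows that the two effects cancel.

\begin{lemma}\label{lem:key}
$(1)$ For $\xi \in S$, $h > 0$ and $j \ge 1$,
\[
4h|M(\xi+ih)|^2e^{W(\xi,h)} \le e^{1 + T_j(\xi,h)}, \qquad T_j(\xi,h) := \sum_{1 \le i < j}\frac{g_i}{d_i} + \sum_{i \ge j}\frac{g_i}{\max(h,\dist(\xi,G_i))}.
\]

$(2)$ Let $\xi_j$ be an endpoint of $G_j$ at distance $d_j$ from $G_0 \cup \dots \cup G_{j-1}$. For $h \ge d_j$,
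\begin{equation}\label{eq:key}
\rho_j^2\,e^{W(\xi_j,h)} \le h\,e^{1 + T_j(\xi_j,h)}.
\end{equation}
\end{lemma}

\begin{proof}
$(1)$ Set $z = \xi + ih$ and $\chi(t) = 1/\max(h,|t-\xi|)$. Since $|t-z|^{-1} \le \chi(t)$, \eqref{eq:exp} gives
\begin{equation}\label{eq:Mbound}
4|z|\,|M(z)|^2 \le \exp\int_\Gamma\chi.
\end{equation}
Let $K(x,y) = (y-x)^{-2}$ if $y - x > h$, and $K(x,y) = 0$ otherwise. Then
\[
\int_\xi^\infty K(x,y)\,dy = \chi(x) \quad (x < \xi), \qquad \int_{-\infty}^\xi K(x,y)\,dx = \chi(y) \quad (y > \xi).
\]
Let $A$ and $B$ be the parts of $G_1 \cup \dots \cup G_{j-1}$ to the left and to the right of $\xi$. Then
\[
W(\xi,h) \le \int_{(0,\xi)\setminus A}\int_{(\xi,\infty)\setminus B}K\,dy\,dx = \int_0^\xi\chi - \int_{A \cup B}\chi + \int_{G_0 \cup A}\int_BK\,dy\,dx.
\]
The first term on the right is at most $1 + \log(|z|/h)$. The last term is a sum over pairs of gaps on opposite sides of $\xi$. Assign each pair to its member with the larger index $i$. The partners assigned to $G_i$ lie on one side of it, at distance at least $d_i$, so together they contribute at most $g_i/d_i$. Hence
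\[
W(\xi,h) + \int_\Gamma\chi \le 1 + \log\frac{|z|}{h} + \sum_{1 \le i < j}\frac{g_i}{d_i} + \sum_{i \ge j}\int_{G_i}\chi \le 1 + \log\frac{|z|}{h} + T_j(\xi,h).
\]
Together with \eqref{eq:Mbound}, this proves $(1)$.

$(2)$ The interval $[\xi_j - h,\xi_j + h]$ meets the closures of $G_j$ and of some $G_i$ with $0 \le i < j$. Therefore
\[
\rho_j \le N(\xi_j+h) - N(\xi_j-h) \le 2h\Imm M(\xi_j+ih).
\]
Now apply $(1)$.
\end{proof}

\begin{lemma}\label{lem:sep}
If $\sum g_j/\rho_j^2 \le 1/12$, then $d_j \ge \rho_j^2/4$ for all $j$. In particular, $\sigma \le 4\sum g_j/\rho_j^2$.
\end{lemma}

\begin{proof}
Otherwise, let $j$ be the first index with $d_j < h := \rho_j^2/4$. Then $d_i \ge \rho_i^2/4$ for $i < j$, and $h \ge \rho_i^2/4$ for $i \ge j$. So $T_j(\xi_j,h) \le 4\sum g_i/\rho_i^2 \le 1/3$. Since $W \ge 0$, \eqref{eq:key} yields $4 \le e^{4/3}$, which is false.
\end{proof}

The following is the main estimate of the paper.

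\begin{prop}\label{prop:linear}
Assume that $\sigma < \infty$, and set $q_j = 2e^{1+2\sigma}g_j/\rho_j^2$. For every $k \in \cK$,
\[
\cD(k) \ge \int|f_k|\,d\lambda \ge \sum_j|k_j|\log\frac1{q_j}.
\]
\end{prop}

\begin{proof}
The first inequality holds because $f_k$ takes integer values. The sets $Y_j = X_j\setminus\bigcup_{i<j}X_i$ are disjoint. So the triangle inequality gives, at every point,
\begin{equation}\label{eq:triangle}
|f_k| \ge \sum_j|k_j|\big(\mathbf{1}_{Y_j} - \mathbf{1}_{X_j\setminus Y_j}\big).
\end{equation}

Let $I^- = (e_j^- - d_j,e_j^-)$ and $I^+ = (e_j^+,e_j^+ + d_j)$. These intervals meet only gaps $G_i$ with $i > j$. Thus $Y_j \supset (I^- \cap S)\times(I^+ \cap S)$. One has
\[
\int_{I^-}\int_{I^+}\frac{dy\,dx}{(y-x)^2} = \log\frac{(d_j+g_j)^2}{g_j(2d_j+g_j)} \ge \log\frac{d_j}{2g_j}.
\]
For $i > j$, we have $\dist(G_i,G_j) \ge d_i$. Deleting $G_i$ from $I^-$ or $I^+$ therefore lowers this integral by at most $g_i/d_i$. Hence
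\begin{equation}\label{eq:gain}
\lambda(Y_j) \ge \log\frac{d_j}{2g_j} - \sigma.
\end{equation}

A pair in $X_j\setminus Y_j$ obeys $x \le \xi_j \le y$ and $y - x > d_j$. Moreover, $T_j(\xi_j,d_j) \le \sigma$, again because $\dist(\xi_j,G_i) \ge d_i$ for $i > j$. By \eqref{eq:key},
\begin{equation}\label{eq:loss}
\lambda(X_j\setminus Y_j) \le W(\xi_j,d_j) \le \log\frac{d_j}{\rho_j^2} + 1 + \sigma.
\end{equation}
Subtracting \eqref{eq:loss} from \eqref{eq:gain} eliminates $d_j$ and gives $\lambda(Y_j) - \lambda(X_j\setminus Y_j) \ge \log(1/q_j)$. It remains to integrate \eqref{eq:triangle}.
\end{proof}

\begin{corollary}\label{cor:sum}
Assume that $\sigma < \infty$. Let $w_j \ge 1$ and $s := \sum q_jw_j < \infty$. Then
\[
Z := \sum_{k \in \cK}e^{-\cD(k)}\prod_jw_j^{|k_j|} < \infty.
\]
If $s < 1$, then $Z \le (1-s)^{-2}$.
\end{corollary}

\begin{proof}
Set $s_j = q_jw_j$. If $s < 1$, Proposition~\ref{prop:linear} gives $Z \le \prod(1+s_j)/(1-s_j) \le (1-s)^{-2}$.

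In general, first choose $j_0$ with $s_j \le 1/2$ for $j > j_0$. Next choose $\tau > 0$ with $e^{-\tau}s_j \le 1/2$ for $j \le j_0$. Finally choose $j_1 \ge j_0$ with $e^{j_0\tau}s_j \le 1/2$ for $j > j_1$.

For $j \le j_0$, let $Y_j'$ be the set of points of $X_j$ that lie in no other $X_i$ with $i \le j_1$. These sets are disjoint. Lemma~\ref{lem:density}, applied at $e_j^\pm$, shows that $\lambda(Y_j') > 0$. Put $\tau_j = \tau/\lambda(Y_j')$. On $Y_j'$,
\[
f_k^2 \ge (1+\tau_j)|f_k| - \frac{(1+\tau_j)^2}{4} \ge |f_k| + \tau_j\Big(|k_j| - \sum_{i > j_1}|k_i|\Big) - \frac{(1+\tau_j)^2}{4}.
\]
Using $f_k^2 \ge |f_k|$ elsewhere, we find a constant $C$, independent of $k$, such that
\[
\cD(k) \ge \sum_j|k_j|\log\frac1{q_j} + \tau\sum_{j \le j_0}|k_j| - j_0\tau\sum_{j > j_1}|k_j| - C.
\]
So $Z \le e^C\prod(1+s_j')/(1-s_j')$ for a summable sequence with $0 \le s_j' \le 1/2$.
\end{proof}

\section{Theta Functions Associated with the Finite-Gap Approximations}\label{sec.3}

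Set $S_p = [0,\infty)\setminus(G_1 \cup \dots \cup G_p) \supset S$. If there are only finitely many gaps, the sequence $S_p$ is understood to be eventually constant.

Let $Q \in \cR(S)$. Its Green function at the origin, $R = -1/(\fm_+ + \fm_-)$, belongs to $\cH(S)$ and increases strictly on each gap. So there is $\mu_j \in [e_j^-,e_j^+]$ with $R < 0$ on $(e_j^-,\mu_j)$ and $R > 0$ on $(\mu_j,e_j^+)$. If $\mu_j \in G_j$, then $\mu_j$ is a pole of exactly one of $\fm_\pm$, since a common pole would be an eigenvalue of $H_Q$. The points $\mu_j$, together with these signs, are the \emph{Dirichlet data} of $Q$. The same applies to $S_p$.

We rely on the following known results. For (F3)--(F5), see \cite{IM}, \cite[Chapter~3]{BBEIM} and \cite[Chapter~1]{GH}.

\begin{itemize}
\item[(F1)] If $Q_p \to Q$ weak-$*$ in $L^\infty(\IR)$, then the Weyl functions converge locally uniformly in $\IC_+$, and the operators converge in the strong resolvent sense. If all $Q_p$ are reflectionless on a Borel set $A$, then so is $Q$; see \cite{Re}.

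\item[(F2)] Suppose that $A$ has positive upper Lebesgue density at each of its points. If a Herglotz function has zero real part almost everywhere on $A$, then its measure has no singular part on $A$; see \cite{PR}.

\item[(F3)] Every choice of Dirichlet data is realized by exactly one $Q_p \in \cR(S_p)$. By the trace formula, $|Q_p| \le \sum_{j \le p}g_j$. These potentials share an integrated density of states $N_p$ and a Lyapunov exponent $L_p$. The latter is continuous on $\IC$ and vanishes on $S_p$. The vector $\ell^{(p)} = (N_p(G_j))_{j \le p}$ depends continuously on the gap edges.

\item[(F4)] Consider the Riemann surface of $\sqrt{\Pi}$, where $\Pi(z) = -z\prod_{j \le p}(z-e_j^-)(z-e_j^+)$, and fix a branch of the root on $\IC_+$. Take as $A$-cycles the ovals over the gaps, oriented so that $\oint_{A_j} = 2\int_{G_j+i0}$ on holomorphic differentials. For the standard dual cycles, the period matrix is $iB_p$ with $B_p$ real and positive definite. Set
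\[
\cE_p(k) = \pi\langle k,B_pk\rangle, \qquad \vartheta_p(\phi) = \sum_{k \in \IZ^p}e^{-\cE_p(k)}e^{2\pi ik\phi}.
\]
Then $\cR(S_p)$ consists exactly of the functions
\begin{equation}\label{eq:IM}
Q_p(x) = C_p - 2\frac{d^2}{dx^2}\log\vartheta_p(\phi + x\ell^{(p)}), \qquad \phi \in \IR^p,
\end{equation}
where the constant $C_p$ is their common mean value.

\item[(F5)] For $p = 1$, which is the Lam\'e case, put $q = e^{-\cE_1(1)}$ and $\ell = \ell^{(1)}$. All $q \in (0,1)$ and $\ell > 0$ occur, and
\[
g_1 = 16\pi^2\ell^2q\Big(\sum_{k \ge 0}q^{k(k+1)}\Big)^4, \qquad e_1^+ = \pi^2\ell^2\Big(\sum_{k \in \IZ}q^{k^2}\Big)^4.
\]
In particular, $q \ge g_1/(16e_1^+)$.
\end{itemize}

We regard $\IZ^p$ as a subset of $\cK$, and we denote the $j$-th unit vector by $k^{(j)}$.

\begin{lemma}\label{lem:douglas}
$(1)$ $\cE_p(k) \ge \cD(k)$ for all $k \in \IZ^p$.

$(2)$ $\exp(-\cE_p(k^{(j)})) \ge g_j/(16e_j^+)$ for all $j \le p$.
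\end{lemma}

\begin{proof}
$(1)$ Let $\varpi = P(z)\,dz/\sqrt{\Pi(z)}$ be the holomorphic differential with $A$-periods $k_j$. Here $P$ is a real polynomial of degree less than $p$. Set $u(z) = 2\Ree\int_0^z\varpi$ for $z \in \IC_+$. This harmonic function is continuous up to $\IR \cup \{\infty\}$. Since $\Pi \le 0$ on $S_p$, it is constant on each band of $S_p$. Its increment across $G_j$ is $k_j$. Thus
\[
u(y) - u(x) = f_k(x,y) \quad \text{for } x < y \text{ in } S.
\]
The surface consists of four half-planes, and $|\nabla u|^2 = 4|P|^2/|\Pi|$. So Riemann's bilinear relation and Douglas' formula for the Dirichlet integral \cite{Do} give
\[
\langle k,B_pk\rangle = \frac i2\int\varpi\wedge\overline\varpi = \int_{\IC_+}|\nabla u|^2 = \frac1\pi\iint_{x<y}\frac{(u(y)-u(x))^2}{(y-x)^2}\,dx\,dy.
\]
Restricting the last integral to $S^2$ proves $(1)$.

$(2)$ Take $k = k^{(j)}$. Let $u^*$ be the analogous function for the one-gap set $[0,\infty)\setminus G_j$. Then $u^* = u$ on $S_p$, while the normal derivative of $u$ vanishes on $\IR\setminus S_p$. By Green's formula, $\int_{\IC_+}\nabla u\cdot\nabla(u^*-u) = 0$. Hence $\int|\nabla u|^2 \le \int|\nabla u^*|^2$, and the claim follows from (F5).
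\end{proof}

\begin{lemma}\label{lem:pos}
If $\sigma < \infty$ and $\sum g_j/\rho_j^2 < \infty$, then $\inf_p\min_{\phi \in \IR^p}\vartheta_p(\phi) > 0$.
\end{lemma}

\begin{proof}
We use a duplication inequality of the kind found in \cite{RS}, and recall its proof. For $\epsilon \in \{0,1\}^p$, define the real function $h_\epsilon(\phi) = \sum_{k \equiv \epsilon \bmod 2}e^{-\cE_p(k)/2}e^{2\pi ik\phi}$. The parallelogram law gives
\[
\vartheta_p(\phi+\phi')\,\vartheta_p(\phi-\phi') = \sum_\epsilon h_\epsilon(\phi)h_\epsilon(\phi').
\]
Use this for the pairs $(\phi,0)$, $(\phi,\phi)$ and $(0,0)$. The Cauchy--Schwarz inequality shows that $v_p = \vartheta_p/\vartheta_p(0)$ obeys $v_p(2\phi) \ge v_p(\phi)^4$.

Let $\phi \in [0,1]^p$. Since $\vartheta_p(0) \ge 1$, Lemma~\ref{lem:douglas} gives
\[
1 - v_p(2^{-r}\phi) \le \sum_{k \in \cK}e^{-\cD(k)}\min\Big(2,\ 2^{1-r}\pi\sum_j|k_j|\Big).
\]
By Corollary~\ref{cor:sum} and dominated convergence, this is at most $1/2$ for some $r$ independent of $p$ and $\phi$. Therefore $\vartheta_p(\phi) \ge v_p(\phi) \ge 2^{-4^r}$.
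\end{proof}

The next lemma is a version of the approximation theorem of \cite{SY}.

\begin{lemma}\label{lem:approx}
Assume that $\sigma < \infty$, and let $Q \in \cR(S)$. Let $Q_p \in \cR(S_p)$ have the same Dirichlet data as $Q$ in $G_1,\dots,G_p$. Then $Q_p \to Q$ weak-$*$ in $L^\infty(\IR)$.
\end{lemma}

\begin{proof}
By (F3) the sequence is bounded. Let $\tilde Q$ be a weak-$*$ limit point, with Weyl functions $\tilde\fm_\pm$. By (F1), $\tilde Q$ is reflectionless on $S$. The Green functions of $Q_p$ converge to $R$, by \eqref{eq:exp} and $\sum g_j < \infty$. Hence $\tilde\fm_+ + \tilde\fm_- = \fm_+ + \fm_- = -1/R$.

By Lemma~\ref{lem:density} and (F2), the measure of $-1/R$ consists of an absolutely continuous part on $S$ and of atoms at those $\mu_j$ that lie in $G_j$. Since both potentials are reflectionless, each of $\fm_\pm$ and $\tilde\fm_\pm$ carries half of the first part.

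Suppose that the atom at $\mu_j$ belongs to $\fm_+$. Then for $p \ge j$ the left Weyl function of $Q_p$ has no mass in the open set $G_j$, and so neither has $\tilde\fm_-$. The whole atom thus belongs to $\tilde\fm_+$. The other sign is treated in the same way.

So $\tilde\fm_\pm$ and $\fm_\pm$ have the same measures. All of them equal $-\sqrt{-z} + o(1)$ as $z \to -\infty$. Hence $\tilde\fm_\pm = \fm_\pm$, and $\tilde Q = Q$ by the Borg--Marchenko theorem.
\end{proof}

\section{Systems of Gaps Associated with Quasi-Periodic Schr\"odinger Equations}\label{sec.4}

We return to \eqref{eq:schr} and assume \eqref{eq:Z} and $\eta(1) < \infty$. After adding a constant to $V$, we have $\min\cS = 0$.

We use the following standard facts; see \cite{JM, Ko, CL}. The function $N$ is continuous, and the support of $dN$ is $\cS$. In particular, $\cS$ has no isolated points. The function $L \ge 0$ is subharmonic on $\IC$ and harmonic off $\cS$. It obeys $L(E) = \lim_{h \downarrow 0}L(E+ih)$ for real $E$, and $L(z) - \Ree\sqrt{-z} \to 0$ as $|z| \to \infty$. On $\IC_+$, the function $M(z) = \int(t-z)^{-1}dN(t)$ has a primitive whose real part is $-L$. Also, $2\sqrt{-z}\,M(z) \to 1$ as $z \to -\infty$. All of this applies to $N_p$ and $L_p$ as well.

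Enumerate the labels of the open gaps as $m_1, m_2, \dots$, with $|m_1| \le |m_2| \le \cdots$, and put $m_0 = 0$. Let $G_j$ be the gap with label $m_j$, and let $\rho_j = \rho(m_j)$. Then $S = \cS$ and $g_j = \gamma_{m_j}$. Since $\rho$ is bounded, $\sum g_j < \infty$.

\begin{lemma}\label{lem:labeled}
This system of gaps is $(\rho_j)$-labeled.
\end{lemma}

\begin{proof}
For $0 \le i < j$, we have $0 < |m_j - m_i| \le 2|m_j|$. So $|N(G_j) - N(G_i)| = |(m_j-m_i)\omega| \ge \rho_j$.

It remains to check the known fact that $\Ree M = 0$ almost everywhere on $S$. For almost every $E \in S$, one has $L(E) = 0$ and $M$ has a finite nontangential limit $M(E)$. At such a point, for $0 < \varphi < \pi$,
\[
0 \ge -L(E + re^{i\varphi}) = r\Ree\big(e^{i\varphi}M(E)\big) + o(r), \qquad r \downarrow 0.
\]
Thus $\Ree(e^{i\varphi}M(E)) \le 0$. Letting $\varphi \to 0$ and $\varphi \to \pi$, we get $\Ree M(E) = 0$.
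\end{proof}

\begin{lemma}\label{lem:freq}
If $\sigma < \infty$, then $\ell^{(p)}_j \to m_j\omega$ as $p \to \infty$, for every $j$.
\end{lemma}

\begin{proof}
Letting $j \to \infty$ in part $(1)$ of Lemma~\ref{lem:key}, we get $|M(\xi+ih)| \le Ch^{-1/2}$ for all $\xi \in S$. So $|L(\xi+ih) - L(\xi)| \le 2Ch^{1/2}$, and the restriction of $L$ to $S$ is continuous. By \eqref{eq:Z} and Lemma~\ref{lem:density}, $L$ vanishes at every point of $S$.

The maximum principle in $\IC\setminus S_p$ gives $L_p \le L_{p+1}$ and $L_p \le L$. By Harnack's theorem, $L_\infty = \lim L_p$ is harmonic off $S$, and the convergence is locally uniform there. We have
\[
0 \le L - L_\infty \le \min(L,\ L - L_1).
\]
The right side tends to zero at infinity. By upper semicontinuity of $L$, it also tends to zero at each point of $S$. Hence $L_\infty = L$.

It follows that the Borel transforms of $dN_p$ converge to $M$ in $\IC_+$, so that $dN_p \to dN$ vaguely. All these measures live on $[0,\infty)$, and $N$ is continuous. Therefore $N_p \to N$ pointwise. Evaluate this at a point of $G_j$.
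\end{proof}

\begin{prop}\label{prop:theta}
Assume that $\sigma < \infty$.

$(1)$ Every $Q \in \cR(\cS)$ has the form \eqref{eq:theta} with a positive $\Theta \in C(\IT^\nu)$. For each weight with $\eta(w) < \infty$, this function obeys $\|\Theta - 1\|_w \le Z - 1 < \infty$, where $Z$ is the sum in Corollary~\ref{cor:sum} with $w_j = w(m_j)$.

$(2)$ For at least one $Q \in \cR(\cS)$, one can in addition arrange that $\hat\Theta(m_j) \ge g_j/(16e_j^+)$ for all $j$.
\end{prop}

\begin{proof}
$(1)$ Let $Q_p$ be as in Lemma~\ref{lem:approx}, and let $\phi^{(p)}$ be its phase in \eqref{eq:IM}. Set
\[
t_p(k) = e^{-\cE_p(k)}e^{2\pi ik\phi^{(p)}} \quad \text{for } k \in \IZ^p, \qquad t_p(k) = 0 \quad \text{for } k \in \cK\setminus\IZ^p.
\]
By Lemma~\ref{lem:douglas}, $|t_p(k)| \le e^{-\cD(k)}$. This bound is summable over the countable set $\cK$, by Corollary~\ref{cor:sum}. Also, $|C_p| \le \sum g_j$. Pass to a subsequence along which $C_p$ converges and $t_p(k) \to t(k)$ for every $k$. Define
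\[
n(k) = \sum_jk_jm_j \in \IZ^\nu, \qquad \Theta(\theta) = \sum_{k \in \cK}t(k)e^{2\pi in(k)\theta}.
\]
Since $t(0) = 1$ and $w(n(k)) \le \prod w(m_j)^{|k_j|}$, we have $\|\Theta - 1\|_w \le Z - 1$.

By Lemma~\ref{lem:freq} and dominated convergence,
\[
\vartheta_p(\phi^{(p)} + x\ell^{(p)}) \to \Theta(x\omega)
\]
locally uniformly in $x$. By Lemma~\ref{lem:pos}, the left side is bounded below by a positive constant. So the logarithms converge locally uniformly too. Since the line $\IR\omega$ is dense in $\IT^\nu$, we also get $\Theta > 0$. Passing to the limit in \eqref{eq:IM} in the sense of distributions, we obtain \eqref{eq:theta}.

$(2)$ This time define $Q_p$ by \eqref{eq:IM} with $\phi = 0$, and let $Q$ be a weak-$*$ limit point. By (F1), $Q$ is reflectionless on $S$, and its spectrum lies in $S$. Being reflectionless, $Q$ has absolutely continuous spectrum containing the essential closure of $S$. That closure is $S$, by Lemma~\ref{lem:density}. So $Q \in \cR(\cS)$, and the construction in $(1)$ applies along a subsequence converging to $Q$. Now all $t(k)$ are nonnegative, whence $\hat\Theta(m_j) \ge t(k^{(j)})$. Apply part $(2)$ of Lemma~\ref{lem:douglas}.
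\end{proof}

\section{Proof of the Main Theorems}\label{sec.5}

\begin{proof}[Proof of Theorem A]
Write $\eta = \eta(w)$, so that $\eta(1) \le \eta \le 1/50$. By Lemmas~\ref{lem:labeled} and \ref{lem:sep}, $\sigma \le 4\eta \le 0.08$. Hence
\[
s = \sum_jq_jw(m_j) \le 2e^{1.16}\eta \le 6.4\,\eta.
\]
Proposition~\ref{prop:theta} and Corollary~\ref{cor:sum} give
\[
\|\Theta - 1\|_w \le (1 - 6.4\,\eta)^{-2} - 1 \le 16\eta < 1.
\]
The norm $\|\cdot\|_w$ is submultiplicative. So the power series for $F = \log\Theta$ yields
\[
\|F\|_w \le -\log(1 - 16\eta) \le 20\eta.
\]
By convexity, the last two numerical bounds need only be checked at $\eta = 1/50$.

For $Q = V$, the function $F(x\omega)$ and its first two derivatives are bounded. Multiply \eqref{eq:theta} by $e^{-2\pi in\omega x}$, take the mean over $\IR$, and integrate by parts twice. This gives
\begin{equation}\label{eq:cF}
c(n) = 8\pi^2(n\omega)^2\hat F(n), \qquad n \ne 0,
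\end{equation}
and \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem B]
$(1)$, $(2)$ Take $w(n) = e^{(\kappa-\delta)|n|}$. By \eqref{eq:dio}, $\rho(m)^{-2} \le a_0^{-2}(2|m|)^{2b_0}$. For all $\delta > 0$,
\[
\sup_m|m|^{2b_0}e^{-\delta|m|} \le C\delta^{-2b_0}, \qquad \sum_m|m|^{2b_0}e^{-\delta|m|} \le C\delta^{-2b_0-\nu}.
\]
So $\eta(w) \le C\ve\delta^{-2b_0}$ in case $(1)$, and $\eta(w) \le C\ve\delta^{-2b_0-\nu}$ in case $(2)$. If $\ve_0$ is small, Theorem~A applies. Since $\delta < \kappa$, the Fourier series of $F$ may be differentiated term by term. This gives the claim for every $Q \in \cR(\cS)$.

$(3)$ Take $m$ with $0 < m\omega \le A|m|^{-b}$, so large that $q := e^{1-\kappa|m|} \le 1/2$. Let $V$ be the one-gap potential \eqref{eq:IM} with this $q$, with $\ell = m\omega$, and with $\phi = 0$. It has the form $U(x\omega)$ and obeys \eqref{eq:Z}. Its only gap has label $m$. By (F5),
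\[
\gamma_m \le 16\pi^2(4/3)^4\ell^2q \le 500\,\ell^2q, \qquad \ve = \gamma_me^{\kappa|m|} \le 1400A^2|m|^{-2b}.
\]
Jacobi's triple product gives
\[
\log\vartheta_1(\phi) = \mathrm{const} + 2\sum_{r \ge 1}\frac{(-1)^{r-1}q^r}{r(1-q^{2r})}\cos2\pi r\phi.
\]
Hence $|c(rm)| = 8\pi^2\ell^2rq^r/(1-q^{2r})$, and
\[
\lim_{r \to \infty}\frac{-\log|c(rm)|}{|rm|} = \kappa - \frac1{|m|} \le \kappa - \Big(\frac{\ve}{1400A^2}\Big)^{1/(2b)}.
\]
Finally, $\ve \to 0$ as $|m| \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem C]
One has $\eta(w) < \infty$ for every weight $w(n) = (1+|n|)^r$, $r \ge 0$. Under the first alternative, $\sigma < \infty$ by Lemma~\ref{lem:sep}. Under the second, $d_j \ge \min(1,(\rho_j/C)^{1/\beta})$, and $\sigma < \infty$ follows from \eqref{eq:dio} and the decay of $\gamma_m$. So Proposition~\ref{prop:theta} gives \eqref{eq:theta} with a positive $\Theta \in C^\infty(\IT^\nu)$. For $Q = V$, density of $\IR\omega$ yields
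\begin{equation}\label{eq:Utheta}
U = \mathrm{const} - 2(\omega\cdot\nabla)^2\log\Theta.
\end{equation}
Note that $Q$ determines $\Theta$ up to a positive factor, because a bounded quadratic polynomial is constant.

$(1)$ Let $r = 2b_0 + \nu + 1$. The function $\kappa t^\alpha - r\log t$ is increasing and concave on some half-line $[t_0,\infty)$. Continue it to $[0,t_0]$ by its tangent line, and subtract the resulting value at $0$. The function $\varphi$ so obtained is increasing and subadditive. Thus $w(n) = e^{\varphi(|n|)}$ is a weight. Since $\eta(w) < \infty$, we have $\|\Theta\|_w < \infty$.

As $\varphi(t)/t \to 0$, the Banach algebra defined by $\|\cdot\|_w$ has maximal ideal space $\IT^\nu$. Since $\Theta > 0$, the holomorphic functional calculus gives $\|\log\Theta\|_w < \infty$. Now use \eqref{eq:cF} with $F = \log\Theta$.

$(2)$ If the gaps decay as stated, apply part $(1)$ of Proposition~\ref{prop:theta} with $w(n) = e^{\kappa'|n|}$ for each $0 < \kappa' < \kappa$. This gives the holomorphic extension of $\Theta$. The claims about $U$ then follow from \eqref{eq:Utheta}.

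Conversely, suppose that the function $\Theta$ from part $(2)$ of that proposition extends holomorphically. Then $\hat\Theta(n) = O(e^{-\kappa'|n|})$ for every $\kappa' < \kappa$. Since $\pi N(E) = \sqrt E + O(1)$, one has $e_j^+ = O(|m_j|^2)$. The bound $\gamma_{m_j} \le 16e_j^+\hat\Theta(m_j)$ now gives the decay of the gaps.
\end{proof}

\begin{proof}[Proof of Theorem D]
Put $g = \sum\gamma_m < \infty$. Suppose first that $\gamma_m > 0$ only for finitely many labels. List these as $m_1,\dots,m_p$, this time in the order $0 = m_0\omega < m_1\omega < \dots < m_p\omega$.

For $y \in (0,\infty)^p$, form the finite-gap set that starts at $0$ and has consecutive bounded bands of lengths $y_1,\dots,y_p$, where the $i$-th band is followed by a gap of length $\gamma_{m_i}$. Let $\Delta_i(y)$ be the increment of the integrated density of states over the $i$-th band. By (F3), it is continuous in $y$. We want to solve
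\begin{equation}\label{eq:miranda}
\Delta_i(y) = (m_i - m_{i-1})\omega, \qquad i = 1,\dots,p.
\end{equation}
All the potentials involved are bounded by $g$. So their integrated densities of states differ from $\sqrt E/\pi$ by at most $\sqrt g/\pi$ for $E \ge 0$. We can therefore choose $\bar y_1,\dots,\bar y_p$, one after the other, such that the left side of \eqref{eq:miranda} exceeds the right side whenever $y_i = \bar y_i$ and $y_l \le \bar y_l$ for $l < i$.

The integrated density of states is log-H\"older continuous, with constants that depend only on a bound for the potential and on the energy range \cite[Theorem~1.1]{BK}. Hence, for some small $\underline y > 0$, the opposite inequality holds whenever $y_i = \underline y$ and $y_l \le \bar y_l$ for all $l$. The Poincar\'e--Miranda theorem gives a solution of \eqref{eq:miranda} in the box $\prod[\underline y,\bar y_i]$. For this solution, $\ell^{(p)}_i = m_i\omega$. So \eqref{eq:IM} defines a potential $U(x\omega)$ with the required properties.

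In the general case, keep the prescribed values $\gamma_m$ for $|m| \le r$ and replace the others by zero. Let $U_r$ be the function just constructed for these data, and let $\cS^{(r)}$ be its spectrum. Then $|U_r| \le g$, and \eqref{eq:main} gives
\[
\sum_{|n| > J}|\hat U_r(n)| \le \frac{160\pi^2}{50}\sup_{|n| > J}\frac{(n\omega)^2}{w(n)}.
\]
The right side tends to zero as $J \to \infty$. So a subsequence of $U_r$ converges uniformly to some $U$. Let $N$ and $\cS$ belong to $V(x) = U(x\omega)$, and put $\epsilon_r = \|U_r - U\|_\infty$.

The integrated density of states of $U_r$ lies between $N(E-\epsilon_r)$ and $N(E+\epsilon_r)$. Hence the bottom of the spectrum and the endpoints of each level set $\{N = m\omega\}$ move by at most $\epsilon_r$ when $U$ is replaced by $U_r$. It follows that $\min\cS = 0$ and that the gap lengths of $V$ are the numbers $\gamma_m$. Moreover,
\[
|\cS\setminus\cS^{(r)}| \le \sum_m\min(\gamma_m,2\epsilon_r) \to 0.
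\]
Pass to a further subsequence $r_i$ along which these measures are summable. By (F1), $V$ is reflectionless on $\bigcap_{i \ge i_0}\cS^{(r_i)}$ for every $i_0$. These sets cover $\cS$ up to a null set. Thus $V \in \cR(\cS)$, which is equivalent to \eqref{eq:Z}.
\end{proof}

\begin{thebibliography}{BBEIM}

\bibitem[BBEIM]{BBEIM} E.~Belokolos, A.~Bobenko, V.~Enol'skii, A.~Its, V.~Matveev, \textit{Algebro-Geometric Approach to Nonlinear Integrable Equations}, Springer, 1994.

\bibitem[BDGL]{BDGL} I.~Binder, D.~Damanik, M.~Goldstein, M.~Luki\'c, Comb domains of Schr\"odinger operators with small quasi-periodic potentials, \textit{J. Spectr. Theory} \textbf{16} (2026), 1143--1196.

\bibitem[BK]{BK} J.~Bourgain, A.~Klein, Bounds on the density of states for Schr\"odinger operators, \textit{Invent. Math.} \textbf{194} (2013), 41--72.

\bibitem[CGH]{CGH} A.~Cai, Y.~Gao, J.~He, Polynomial spectral gap estimates for finitely differentiable quasi-periodic Schr\"odinger operators, arXiv:2610.26977.

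\bibitem[CL]{CL} R.~Carmona, J.~Lacroix, \textit{Spectral Theory of Random Schr\"odinger Operators}, Birkh\"auser, 1990.

\bibitem[Cr]{Cr} W.~Craig, The trace formula for Schr\"odinger operators on the line, \textit{Comm. Math. Phys.} \textbf{126} (1989), 379--407.

\bibitem[DG]{DG} D.~Damanik, M.~Goldstein, On the inverse spectral problem for the quasi-periodic Schr\"odinger equation, \textit{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{119} (2014), 217--401.

\bibitem[DGL]{DGL} D.~Damanik, M.~Goldstein, M.~Luki\'c, The isospectral torus of quasi-periodic Schr\"odinger operators via periodic approximations, \textit{Invent. Math.} \textbf{207} (2017), 895--980.

\bibitem[DM]{DM} P.~Djakov, B.~Mityagin, Instability zones of periodic 1-dimensional Schr\"odinger and Dirac operators, \textit{Russian Math. Surveys} \textbf{61} (2006), 663--766.

\bibitem[Do]{Do} J.~Douglas, Solution of the problem of Plateau, \textit{Trans. Amer. Math. Soc.} \textbf{33} (1931), 263--321.

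\bibitem[El]{El} L.~H.~Eliasson, Floquet solutions for the 1-dimensional quasi-periodic Schr\"odinger equation, \textit{Comm. Math. Phys.} \textbf{146} (1992), 447--482.

\bibitem[FS]{FS} J.~Fr\"ohlich, T.~Spencer, The Kosterlitz--Thouless transition in two-dimensional abelian spin systems and the Coulomb gas, \textit{Comm. Math. Phys.} \textbf{81} (1981), 527--602.

\bibitem[GH]{GH} F.~Gesztesy, H.~Holden, \textit{Soliton Equations and Their Algebro-Geometric Solutions}, Vol.~I, Cambridge University Press, 2003.

\bibitem[IM]{IM} A.~Its, V.~Matveev, Schr\"odinger operators with finite-gap spectrum and $N$-soliton solutions of the Korteweg--de Vries equation, \textit{Theoret. Math. Phys.} \textbf{23} (1975), 343--355.

\bibitem[JM]{JM} R.~Johnson, J.~Moser, The rotation number for almost periodic potentials, \textit{Comm. Math. Phys.} \textbf{84} (1982), 403--438.

\bibitem[KM]{KM} T.~Kappeler, B.~Mityagin, Gap estimates of the spectrum of Hill's equation and action variables for KdV, \textit{Trans. Amer. Math. Soc.} \textbf{351} (1999), 619--646.

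\bibitem[Ko]{Ko} S.~Kotani, Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schr\"odinger operators, in \textit{Stochastic Analysis (Katata/Kyoto, 1982)}, North-Holland, 1984, 225--247.

\bibitem[LYZZ]{LYZZ} M.~Leguil, J.~You, Z.~Zhao, Q.~Zhou, Asymptotics of spectral gaps of quasi-periodic Schr\"odinger operators, arXiv:1712.04700.

\bibitem[MO]{MO} V.~Marchenko, I.~Ostrovskii, A characterization of the spectrum of Hill's operator, \textit{Math. USSR-Sb.} \textbf{26} (1975), 493--554.

\bibitem[MT]{MT} H.~McKean, E.~Trubowitz, Hill's surfaces and their theta functions, \textit{Bull. Amer. Math. Soc.} \textbf{84} (1978), 1042--1085.

\bibitem[PR]{PR} A.~Poltoratski, C.~Remling, Reflectionless Herglotz functions and Jacobi matrices, \textit{Comm. Math. Phys.} \textbf{288} (2009), 1007--1021; see also arXiv:0805.4439, Theorem~1.1(a).

\bibitem[Po]{Po} J.~P\"oschel, Hill's potentials in weighted Sobolev spaces and their spectral gaps, \textit{Math. Ann.} \textbf{349} (2011), 433--458.

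\bibitem[RS]{RS} O.~Regev, N.~Stephens-Davidowitz, An inequality for Gaussians on lattices, \textit{SIAM J. Discrete Math.} \textbf{31} (2017), 749--757.

\bibitem[Re]{Re} C.~Remling, The absolutely continuous spectrum of one-dimensional Schr\"odinger operators, \textit{Math. Phys. Anal. Geom.} \textbf{10} (2007), 359--373.

\bibitem[SY]{SY} M.~Sodin, P.~Yuditskii, Almost periodic Sturm--Liouville operators with Cantor homogeneous spectrum, \textit{Comment. Math. Helv.} \textbf{70} (1995), 639--658.

\end{thebibliography}

\end{document}
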